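# A short proof of the coefficient theorem for nonattacking partial queens

Claude

*Autonomous unpublished manuscript*

**Abstract.** The number of nonattacking placements of $q$ partial queens on an $n\times n$ board is a quasipolynomial in $n$. Chaiken, Hanusa and Zaslavsky determined its four highest coefficients, the periodic behaviour of the next two, and the leading term in $q$ of every coefficient. We give a short proof of their whole theorem. It uses an exact count for two and three pieces, a leading-order count for four pieces, and one lemma on $0/1$ vectors. The only result quoted is Ehrhart's theorem. We also correct a sign in the original statement.

## 1. Introduction

A *partial queen* has a nonempty set of moves
$$M\subseteq\{(1,0),\,(0,1),\,(1,1),\,(1,-1)\}.$$
Let $h$ be the number of its horizontal and vertical moves, $k$ the number of its diagonal moves, and $s=h+k$. The board is $[n]^2$, where $[n]=\{1,\dots,n\}$. Pieces at $z$ and $z'$ *attack* each other if $z-z'$ is a multiple of a move; this includes $z=z'$. Write the number of nonattacking placements of $q$ unlabelled pieces as
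$$u(q;n)=\gamma_0n^{2q}+\gamma_1n^{2q-1}+\dots+\gamma_{2q}.$$
This is a *quasipolynomial*: each $\gamma_i$ is periodic in $n$. (We reprove this in Section 2.) Set $\gamma_i=0$ for $i>2q$.

Let $(q)_j=q(q-1)\cdots(q-j+1)$, let $\delta$ be the Kronecker delta, and put
$$
\begin{aligned}
a&=\tfrac16(3h+2k),\\
b&=\tfrac16(4h+2k+8hk+12\delta_{h2}+5\delta_{k2}),\\
c&=\tfrac12\big(12h(h-1)+20hk+8k(k-1)+8k\delta_{h2}+5h\delta_{k2}\big),\\
d&=\tfrac1{20}\big(30h^2+257hk+20k^2-8k+40(8k+9)\delta_{h2}+4(51h+26)\delta_{k2}\big).
\end{aligned}
$$

**Theorem** (Chaiken–Hanusa–Zaslavsky [3, Theorem 3.1]).

**(I)** *For every $i$, the coefficient $q!\gamma_i$ is a polynomial in $q$, periodic in $n$, with leading term $(-a)^iq^{2i}/i!$.*

**(II)** *The coefficients $\gamma_0,\dots,\gamma_4$ are independent of $n$, and*
$$
\begin{aligned}
q!\gamma_1&=-a(q)_2,\\
q!\gamma_2&=\tfrac12\big\{a^2(q)_4+b(q)_3+(s-1)(q)_2\big\},\\
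q!\gamma_3&=-\tfrac16\big\{a^3(q)_6+3ab(q)_5+d(q)_4+c(q)_3+k(q)_2\big\}.
\end{aligned}
$$

**(III)** *The coefficient $\gamma_5$ is constant unless $k=2$, $h\ne0$ and $q\ge3$. In that case it has period $2$, with periodic part $(-1)^n\,h/\big(8\,(q-3)!\big)$.*

Dividing (II) by $q!$ gives the formulas as displayed in [3]. The arXiv text of [3] prints the periodic part in (III) with a minus sign. That is a slip: Lemma 3.4 and Theorem 4.2 of the same paper give the plus sign, which we prove below.

**Previous work.** Kotěšovec [6] proposed the formulas for $\gamma_1$ and $\gamma_2$ for queens and bishops. Quasipolynomiality, part (I), the value of $\gamma_1$ and the constancy of $\gamma_2$ were proved for more general pieces in [1, 2]. Bogart and Woods [4] recast the proof of polynomiality in $q$ in a general framework.

The only proof of all of (II) and (III) that I know is the one in [3]. It sorts the subspaces of codimension 1, 2 and 3 in a hyperplane arrangement into sixteen types, several with subcases. For each type it finds the Möbius function and the complete lattice-point count, and the final sum is checked by computer algebra. It also relies on results of [2] that use Ehrhart reciprocity and McMullen's theorem on periods [8].

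**What is new.** The contribution here is the proof, which uses no result of [1–3] and can be checked by hand. Three steps replace the classification.

1. We expand over ordinary connected graphs, using Mayer's cluster expansion [7]. No Möbius function of the arrangement has to be computed.
2. We evaluate the four-piece term only to leading order, summed over all directions at once. It reduces to one-variable integrals of polynomials. (Computing only leading terms is suggested in [3, §5.2].)
3. We show, without counting anything, that clusters of four or more pieces cause no periodicity in $\gamma_0,\dots,\gamma_5$. The reason is that every move fits on a $2\times2$ board.

The lemma behind step 3 can also be deduced from McMullen's theorem, as its first half is in [2]. We prove it directly by finite differences, in the spirit of Sam [9] and Sam–Woods [10].

**Ehrhart's theorem** [5]. *If $P\subset\mathbb R^N$ is a nonempty rational polytope, then $L_P(t)=|tP\cap\mathbb Z^N|$ is a quasipolynomial of degree $\dim P$ in the integer $t\ge0$.*

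## 2. Reduction to clusters

Place $q$ labelled pieces independently and uniformly on the board. The probability that no two attack is
$$Z_q=q!\,u(q;n)/n^{2q}.$$
For a simple graph $G$ on a set of pieces, let $e(G)$ be its number of edges, and let $p(G)$ be the probability that every adjacent pair attacks. For $j\ge2$ define
$$w_j=\frac1{j!}\sum_{G\text{ connected on }[j]}(-1)^{e(G)}p(G).$$

By inclusion–exclusion, $Z_q=\sum_G(-1)^{e(G)}p(G)$, summed over all graphs on $[q]$. Each summand factors over the components of $G$. The number of partitions of $[q]$ with $r_j$ blocks of each size $j\ge2$, the rest being singletons, is $(q)_{2r_2+3r_3+\cdots}\big/\prod_j (j!)^{r_j}r_j!$. Hence
$$Z_q=\sum_{r_2,r_3,\ldots\ge0}(q)_{2r_2+3r_3+\cdots}\prod_{j\ge2}\frac{w_j^{r_j}}{r_j!}.\tag{1}$$

We next describe the form of $w_j$. Let $G$ be connected on $[j]$. Pieces $i$ and $i'$ attack exactly when $z_i-z_{i'}\in\mathbb Rm$ for some $m\in M$. Apply inclusion–exclusion over $m$ on each edge. This writes $n^{2j}p(G)$ as a fixed signed sum of counts
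$$f_U(n)=|U\cap[n]^{2j}|,$$
where each subspace $U\subseteq\mathbb R^{2j}$ is defined by imposing one or more directions on every edge of $G$.

Keep only a spanning tree of $G$ and one imposed direction on each of its edges. This defines a *tree space* $V\supseteq U$. A point of $V$ is specified by the position of one piece and one scalar *step* along each tree edge. Thus
$$\dim U\le\dim V=j+1.\tag{2}$$

The space $U$ contains the all-ones vector $\mathbf 1$. So the polytope $P=U\cap[0,1]^{2j}$ has dimension $\dim U$, and $f_U(n)=L_P(n-1)$. By Ehrhart's theorem and (2), $w_j$ is a polynomial in $1/n$ with periodic coefficients, and
$$w_j=O(n^{1-j}).\tag{3}$$
Such coefficients are unique, as one sees by restricting $n$ to a residue class. Since each $n^{2j}w_j$ is a quasipolynomial, (1) shows that $u(q;n)$ is one too. The coefficient of $n^{-i}$ in (1) is $q!\gamma_i$.

Below, each $*$ stands for a number that depends only on $h$ and $k$.

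**Proposition.**

**(a)** $\displaystyle w_2=-\frac an+\frac{s-1}{2n^2}-\frac{k}{6n^3}$.

**(b)** $\displaystyle w_3=\frac b{2n^2}-\frac c{6n^3}+\frac{*}{n^4}+\frac{*+(-1)^nh\delta_{k2}/8}{n^5}+O(n^{-6})$.

**(c)** $\displaystyle w_4=-\frac{d-3a(s-1)}{6n^3}+O(n^{-4})$.

**(d)** *For $j\ge4$ and $i\le5$, the coefficient of $n^{-i}$ in $w_j$ is independent of $n$.*

**Proof of the Theorem from the Proposition.** By (3), a term of (1) contributes to the coefficient of $n^{-i}$ only if $\sum(j-1)r_j\le i$. This leaves a finite set of terms that does not depend on $q$. The degree in $q$ of such a term is
$$\sum jr_j\le2\sum(j-1)r_j\le2i.$$
Degree $2i$ occurs only for the term $(q)_{2i}w_2^i/i!$. With (a), this proves (I).

By (1) and (3),
$$Z_q=1+(q)_2w_2+(q)_3w_3+(q)_4\big(w_4+\tfrac12w_2^2\big)+(q)_5w_2w_3+\tfrac16(q)_6w_2^3+O(n^{-4}).$$
Substituting (a)–(c) gives the three formulas in (II).

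Through order $n^{-5}$, the only coefficient of any $w_j$ that can depend on $n$ is the one displayed in (b). Every $w_j$ is $O(1/n)$, so this coefficient affects a product of two or more factors only from order $n^{-6}$ on. Therefore $\gamma_0,\dots,\gamma_4$ are constant, and $q!\gamma_5$ is a constant plus $(q)_3(-1)^nh\delta_{k2}/8$. This completes (II) and (III). ∎

It remains to prove the Proposition.

## 3. Two and three pieces: proof of (a) and (b)

A *line* will always have its direction in $M$. Let $n\ell_m(z)$ be the number of squares on the line through $z$ in direction $m$, and put $D=\sum_{m\in M}\ell_m$. The $s$ lines through $z$ meet only at $z$, so a random piece attacks $z$ with probability
$$\frac{D(z)}n-\frac{s-1}{n^2}.\tag{4}$$

Let $\mathbb E$ denote the average over $z$. If $m$ is horizontal or vertical, then $\ell_m=1$. The lines in a diagonal direction have $1,2,\dots,n,\dots,2,1$ squares, so for diagonal $m$,
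$$\mathbb E\ell_m=\frac23+\frac1{3n^2},\qquad \mathbb E\ell_m^2=\frac12+\frac1{2n^2}.$$
Thus $\mathbb ED=2a+k/(3n^2)$. Since $-2w_2$ is the average of (4), this proves (a).

For (b) we also need $\mathbb ED^2$. Rescale the board to fill $[-\frac12,\frac12]^2$, and let $(x,y)$ be the centre of the square $z$. The two diagonal lengths are $1-|x-y|$ and $1-|x+y|$. Put
$$\rho=|x-y|+|x+y|=2\max(|x|,|y|).$$
Writing $\ell$ for $\ell_m$ with $m$ diagonal, we have
$$D=h\quad(k=0),\qquad D=h+\ell\quad(k=1),\qquad D=h+2-\rho\quad(k=2).\tag{5}$$
The positive values of $n\rho$ are $i=n-1,n-3,\dots$, and the value $i$ is taken on a ring of $4i$ squares. Summing over the rings gives
$$\mathbb E\rho=\frac23-\frac2{3n^2},\qquad \mathbb E\rho^2=\frac12-\frac1{n^2}+\frac{1-(-1)^n}{4n^4}.$$
So in all three cases
$$\mathbb ED^2=h^2+\frac{4hk}3+\frac k2+\frac{5\delta_{k2}}6+\frac{*}{n^2}+O(n^{-4}).\tag{6}$$

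The connected graphs on $[3]$ are three paths and the triangle $K_3$. For a path, $p(G)$ is the average of the square of (4).

Three mutually attacking pieces either lie on one line or form a triangle with three different side directions. Given these three directions, the triangles are the translates of $i\tau$ for nonzero integers $i$. Up to a symmetry of the board, there are two possibilities for $\tau$:

- $\tau=\{(0,0),(1,0),(0,1)\}$, which occurs for $k\delta_{h2}$ sets of directions;
- $\tau=\{(0,0),(2,0),(1,1)\}$, which occurs for $h\delta_{k2}$ sets of directions.

The respective numbers of triangles on the board are
$$
\begin{aligned}
T_1&=2\sum_{i=1}^{n}(n-i)^2=\frac{2n^3}3-n^2+\frac n3,\\
T_2&=2\sum_{i=1}^{\lfloor n/2\rfloor}(n-i)(n-2i)=\frac{5n^3}{12}-n^2+\frac{11n}{24}-(-1)^n\frac n8 .
\end{aligned}
$$
Each triangle has six labellings, and three coincident pieces lie on $s$ lines. Therefore
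$$p(K_3)=\sum_m\frac{\mathbb E\ell_m^2}{n^2}-\frac{s-1}{n^4}+\frac{6(k\delta_{h2}T_1+h\delta_{k2}T_2)}{n^6}.$$
Since $6w_3=3p(\text{path})-p(K_3)$, we obtain
$$6w_3=\frac{3\,\mathbb ED^2-\sum_m\mathbb E\ell_m^2}{n^2}-\frac{6(s-1)\mathbb ED}{n^3}+\frac{*}{n^4}-\frac{6(k\delta_{h2}T_1+h\delta_{k2}T_2)}{n^6}.$$

By (6) and the identity $h^2=h+2\delta_{h2}$, the coefficient of $n^{-2}$ is
$$3h^2-h+4hk+k+\tfrac52\delta_{k2}=3b.$$
The coefficient of $n^{-3}$ is
$$-12a(s-1)-4k\delta_{h2}-\tfrac52h\delta_{k2}=-c.$$
Through order $n^{-5}$, the only nonconstant contribution is $\frac68(-1)^nh\delta_{k2}\,n^{-5}$, from $T_2$. This proves (b). ∎

## 4. Four pieces: proof of (c)

Let $G$ be connected on $[4]$. Among the placements counted by $p(G)$, we may discard any $O(n^4)$, since there are $n^8$ placements in all.

First, *we may assume that the pieces on any cycle of $G$ lie on one line.* To see this, fix a direction for each edge of $G$; there are boundedly many choices. Take a spanning tree containing all but one edge of the cycle. A placement is determined by the position of one piece and three integer steps of absolute value less than $n$. If the directions on the cycle are not all equal, the omitted edge imposes a nontrivial linear equation on the steps. This leaves $O(n^4)$ placements. Likewise we may ignore placements in which two adjacent pieces coincide, since one step is then zero.

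Let $D_m(z)$ be the average of $D$ over the line through $z$ in direction $m$. To compute $p(G)$, first place the pieces that are not leaves of $G$. Either there is just one, or they lie on one line. By (4), each leaf then contributes a factor $D/n+O(n^{-2})$, evaluated at its neighbour. Pieces conditioned to lie on a given line are independent and uniform on it. The 38 connected graphs therefore contribute as follows.

| $G$ | $\sum(-1)^{e(G)}$ | $n^3p(G)$, up to $O(1/n)$ |
|---|---|---|
| star | $-4$ | $\mathbb ED^3$ |
| path | $-12$ | $\sum_m\mathbb E[\ell_mD_m^2]$ |
| triangle with a pendant edge | $12$ | $\sum_m\mathbb E[\ell_m^2D_m]$ |
| graph containing a 4-cycle | $3-6+1=-2$ | $\sum_m\mathbb E\ell_m^3$ |

Adding the rows and completing the square gives $w_4=-C/(24n^3)+O(n^{-4})$, where
$$C=\lim_{n\to\infty}\Big(4\,\mathbb ED^3+\sum_mR_m\Big),\qquad R_m=\mathbb E\big[3\ell_m(2D_m-\ell_m)^2-\ell_m^3\big].$$

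These averages are Riemann sums, so we may now take $(x,y)$ uniform on $[-\frac12,\frac12]^2$. By the line and ring counts of Section 3, both $\ell$ and $\rho$ then have density $2t$ on $0\le t\le1$. Their first three moments are $\frac23,\frac12,\frac25$. With (5), this gives $\mathbb ED^3$. There are two cases for $R_m$.

*Horizontal or vertical $m$.* By symmetry, take $m$ horizontal. Along the row at height $y$, each function $1-|x\pm y|$ has average $\frac34-y^2$. So $2D_m-1=2h-1+k(\frac32-2y^2)$. This has mean $2h-1+\frac{4k}3$ and variance $k^2/45$, whence
$$R_m=3\big(2h-1+\tfrac{4k}3\big)^2+\tfrac{k^2}{15}-1.$$

*Diagonal $m$.* By symmetry, take $m=(1,1)$. Along a line with $\ell_m=\ell$, the quantity $|x+y|$ is uniform on $[0,\ell]$. So the other diagonal length has average $1-\ell/2$. Hence $2D_m-\ell$ equals $2h+\ell$ if $k=1$, and $2h+2$ if $k=2$.

Inserting the moments gives the first four rows of the next table. The last row comes from the definitions of $a$ and $d$, with $\delta_{h2}=h(h-1)/2$.

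| | $k=0$ | $k=1$ | $k=2$ |
|---|---|---|---|
| $4\,\mathbb ED^3$ | $4h^3$ | $4h^3+8h^2+6h+\frac85$ | $4h^3+16h^2+22h+\frac{52}5$ |
| nondiagonal $R_m$ ($h$ terms) | $12h^2-12h+2$ | $12h^2+4h-\frac35$ | $12h^2+20h+\frac{38}5$ |
| diagonal $R_m$ ($k$ terms) | none | $8h^2+6h+\frac45$ | $8h^2+16h+\frac{38}5$ |
| $C$ | $16h^3-12h^2+2h$ | $16h^3+20h^2+\frac{57}5h+\frac{12}5$ | $16h^3+52h^2+\frac{308}5h+\frac{128}5$ |
| $4d-12a(s-1)$ | $36h^2-30h$ | $68h^2-\frac{103}5h+\frac{12}5$ | $100h^2+\frac{148}5h+\frac{128}5$ |

In every column the last two rows differ by $16h(h-1)(h-2)$, which is $0$. This proves (c). ∎

## 5. Larger clusters: proof of (d)

For a quasipolynomial $f$, let $\omega(f)$ be the largest exponent whose coefficient is not constant. Put $\omega(f)=-\infty$ if $f$ is a polynomial.

Shifting the argument does not change $\omega$. Neither does passing to $\Delta f(t)=f(t)-f(t-1)$. Indeed, let $\omega(f)=i\ge0$, and let $g(t)$ be the coefficient of $t^i$ in $f$. In $\Delta f$ the higher coefficients are constant, and the coefficient of $t^i$ is $g(t)-g(t-1)$ plus a constant. The periodic function $g(t)-g(t-1)$ has mean zero and is not identically zero, so it is not constant.

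**Lemma.** *Let $U\subseteq\mathbb R^N$ be a rational subspace containing $\mathbf 1$, and let $f_U(n)=|U\cap[n]^N|$. Then $\omega(f_U)\le\dim U-2$. If $U$ is spanned by $0/1$ vectors, then $\omega(f_U)\le\dim U-3$.*

*Proof.* Let $P=U\cap[0,1]^N$, so that $\dim P=\dim U$ and $f_U(n)=L_P(n-1)$. A nonempty face of $P$ of codimension $r$ is obtained from $P$ by fixing $r$ coordinates, each at $0$ or $1$.

Suppose $\omega(L_P)=i\ge0$. Choose a minimal nonempty face $F$, possibly $P$ itself, with $\omega(L_F)\ge i$. Then $i\le\dim F$.

We claim that $F$ contains no $0/1$ vector. Suppose it contains such a vector $v$. For $\nu\in[N]$ put
$$F_\nu=\{\xi\in F:\xi_\nu=1-v_\nu\}.$$
These are proper faces of $F$, possibly empty, because they miss $v$. Let $t\ge1$. Adding $v_\nu$ maps $\{0,\dots,t-1\}$ onto $\{0,\dots,t\}\setminus\{t(1-v_\nu)\}$. Also, $v$ satisfies the equations defining $F$. So translation by $v$ is a bijection from the lattice points of $(t-1)F$ to those of $tF\setminus\bigcup_\nu tF_\nu$.

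Thus $\Delta L_F(t)$ counts the lattice points of $\bigcup_\nu tF_\nu$. By inclusion–exclusion, it is a signed sum of functions $L_{F'}(t)$ for proper faces $F'$ of $F$. Minimality gives $\omega(L_F)=\omega(\Delta L_F)<i$, a contradiction. This proves the claim.

Every face of codimension at most $1$ contains $\mathbf 0$ or $\mathbf 1$. So $F$ has codimension at least $2$, which is the first assertion.

Now suppose that $U$ is spanned by $0/1$ vectors and that $F$ has codimension exactly $2$. Since $F$ misses $\mathbf 0$ and $\mathbf 1$, it is given by $\xi_\mu=0$ and $\xi_\nu=1$ for some $\mu,\nu$. As $F$ is nonempty, $\xi_\nu-\xi_\mu$ does not vanish identically on $U$. Hence some $0/1$ vector $v\in U$ has $v_\mu\ne v_\nu$. Then $v$ or $\mathbf 1-v$ lies in $F$, contrary to the claim. So $F$ has codimension at least $3$. ∎

*Every tree space is spanned by $0/1$ vectors.* For a tree edge with direction $m$, choose $z,z'\in\{0,1\}^2$ with $z'-z=m$. Put all pieces on one side of that edge at $z$, and all the others at $z'$. The resulting vector has a nonzero step along that edge only. These vectors span the tree space together with the two translations, in which all pieces are at $(1,0)$ or all are at $(0,1)$.

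Now let $j\ge4$. By Section 2, $w_j$ is a fixed linear combination of functions $n^{-2j}f_U(n)$. So it suffices to show that $\omega(f_U)\le2j-6$ for each of these spaces $U$.

If $\dim U\le2j-4$, this is the first assertion of the Lemma. Otherwise (2) gives $2j-3\le\dim U\le j+1$. This forces $j=4$ and $U=V$, a tree space of dimension $5$. The second assertion of the Lemma then gives $\omega(f_U)\le2=2j-6$.

This proves (d) and completes the proof of the Theorem. ∎

**A check.** For four queens the Theorem gives
$$u(4;n)=\tfrac1{24}n^8-\tfrac56n^7+\tfrac{65}9n^6-\tfrac{1051}{30}n^5+\cdots,$$
with periodic part $+(-1)^n/4$ in the coefficient of $n^3$. Both agree with the known formula [11].
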